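\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Terminal Fano 3-folds that are irregular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\A{\mathbf{A}}
\def\G{\mathbf{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\arabic{enumi})}

\begin{document}
\maketitle

Among the end products of the minimal model program are the
$\Q$-factorial terminal Fano varieties of Picard number 1. In
characteristic zero, Kawamata--Viehweg vanishing gives $H^i(X,O)=0$ for
such a variety $X$ and all $i>0$. In dimension 3, this is the starting
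point of their numerical classification. Kawamata combined the equality
$\chi(X,O)=1$ with the positivity of $-K_X\cdot c_2(X)$ to show that
the indices $r$ in the basket of singularities of $X$ satisfy
\begin{equation}
\sum \Big(r-\frac1r\Big)<24 \tag{$*$}
\end{equation}
\cite{Kawamata}.

Does the vanishing of $H^i(X,O)$ hold for terminal Fano 3-folds in
characteristic $p$? It holds for smooth Fano 3-folds in every
characteristic \cite{SB,Kawakami}, and Jiang has proved
Kawamata--Viehweg vanishing for 3-folds of Fano type when $p$ is large
\cite{Jiang}. The counterexamples that we know of over algebraically
closed fields have either worse singularities or higher dimension.
There are klt Fano 3-folds with $H^2(X,O)\neq 0$ in characteristics 2
and 3 \cite{CT,Ber3}, and terminal Fano varieties of higher dimension
with nonzero intermediate cohomology \cite{Berplt}. Recently, Waldron
and Witaszek found a smooth Fano 4-fold in characteristic 2 with
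$H^1(X,O)\neq 0$ \cite{WW}.

We show that the answer is no, for both $i=1$ and $i=2$. A terminal
Fano surface is smooth and rational, so the dimension cannot be lowered.

\begin{theorem}
\label{main}
Let $k$ be an algebraically closed field of characteristic $p=2$, $3$,
$5$, or $7$. There is a $\Q$-factorial terminal Fano 3-fold $X$ over
$k$, of Picard number 1, such that
$$H^1(X,O)\cong k\quad\text{and}\quad H^2(X,O)\neq 0.$$
Its singularities are all of the form $\frac1r(1,b,-b)$, and it is not
separably rationally connected.
\end{theorem}

The examples have the following invariants, where $r^n$ stands for $n$
singular points of index $r$.
$$\begin{array}{c|c|c|c}
p & (-K_X)^3 & \text{singular points} & \sum (r-1/r)\\ \hline
2 & 3/2 & 2^{15} & 45/2\\
3 & 1/3 & 2^2,\ 3^8 & 24+1/3\\
5 & 1/30 & 2^3,\ 3^2,\ 5^3 & 24+7/30\\
7 & 1/105 & 2^2,\ 3,\ 5,\ 7^2 & 24+19/105
\end{array}$$
In particular, $(*)$ fails in characteristics 3, 5, and 7. The
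singularities are toric, so the nonvanishing is a global phenomenon.
The case $p=7$ lies in the range where Kawamata--Viehweg vanishing
holds on every log del Pezzo surface \cite{ABL}.

In characteristic 2, even the equality $\chi(X,O)=1$ fails.

\begin{theorem}
\label{chi}
Over an algebraically closed field of characteristic 2, there is a
$\Q$-factorial terminal Fano 3-fold $X$ of Picard number 1 with
$H^1(X,O)=0$, $H^2(X,O)\cong k$, and $\chi(X,O)=2$. Its singularities
are 31 points of type $\frac12(1,1,1)$.
\end{theorem}

Since $\chi(X,O)$ is constant in flat families, this 3-fold is not the
reduction of any klt Fano variety of characteristic zero.

Each example is the quotient of a weighted hypersurface of degree $p+1$
by a derivation $\delta$ of degree 1 with $\delta^p=0$. Maddock used
inseparable quotients to construct irregular del Pezzo surfaces over
imperfect fields \cite{Maddock}. The closest construction to ours is
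that of Waldron and Witaszek. We take from them the device of adjoining
a variable $t$ with $\delta(t)=0$, and the computation of $H^1$ by a
complex built from $\delta$. Our derivation in characteristic 2 is the
one that they use, $\sum x_i^2\,\partial/\partial x_i$, whose quotient
singularities were studied by Posva \cite{Posva}.

The difficulty in dimension 3 is that the quotient lowers the
anticanonical degree by $p-1$. So the hypersurface needs Fano index at
least $p$, and the quotient must still be terminal. Theorem
\ref{criterion} shows that both conditions follow when $\delta$ is a
suitable divergence-free vector field on $\A^4$ with a first integral
of degree $p+1$. For $p=3$ and $5$, we get such a vector field from a
pair of supersingular elliptic curves. For $p=7$, we use the stationary
fifth-order Korteweg--de Vries equation.

We do not determine whether there are examples with $p\geq 11$.

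\section{Notation}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Points are closed points. A {\it Fano variety} is a normal projective
variety whose anticanonical divisor is $\Q$-Cartier and ample.

A 3-fold has {\it type} $\frac1m(b_1,b_2,b_3)$ at a point if its
completed local ring is the part of weight zero in $k[[z_1,z_2,z_3]]$,
where $z_i$ has weight $b_i\in\Z/m$. We allow $p$ to divide $m$. These
singularities are simplicial toric, hence normal, Cohen--Macaulay, and
$\Q$-factorial. If $b$ is prime to $m$, then $\frac1m(1,b,-b)$ is
terminal by the Reid--Tai criterion \cite[Theorem 4.11]{Reid}, which is
valid for quotients by $\mu_m$ in any characteristic
\cite[Theorem 1.1]{Totaro}.

Write $T^\delta$ for the kernel of a derivation $\delta$ of a ring $T$,
and $T_c=T[1/c]$. We need the graded form of a standard fact on free
actions of $\alpha_p$.

\begin{lemma}
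\label{slice}
Let $T$ be a finitely generated, nonnegatively graded $k$-algebra. Let
$\delta$ be a derivation of $T$ of degree 1 with $\delta^p=0$, and let
$y\in \Spec T$ be a point where $\delta$ does not vanish. Then there are
a homogeneous $c\in T^\delta$ of positive degree with $c(y)\neq 0$, and
an element $z\in T_c$ of degree $-1$, such that $\delta(z)=1$. The ring
$T_c$ is free over $T_c^\delta$ with basis $1,z,\ldots,z^{p-1}$, and
$\delta=d/dz$.
\end{lemma}

\begin{proof}
Choose $f\in T$ with $f(y)=0$ and $(\delta f)(y)\neq 0$. By the Leibniz
rule, $\delta^{p-1}(f^{p-1})$ takes the nonzero value
$(p-1)!\,(\delta f)(y)^{p-1}$ at $y$. So some homogeneous component $h$
of $f^{p-1}$ has $(\delta^{p-1}h)(y)\neq 0$. Put $c=\delta^{p-1}h$ and
$z=(\delta^{p-2}h)/c$.

If $\delta^{j+1}g=0$ with $j<p$, then $\delta^j$ kills
$g-(\delta^jg)z^j/j!$. By induction on $j$, the elements
$1,\ldots,z^{p-1}$ span $T_c$. They are independent, as one sees by
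applying $\delta^j$ to a relation in which $z^j$ is the highest power.
\end{proof}

\section{Singularities of the quotient}
\label{sing}

In this section and the next, we fix the following data.
\begin{itemize}
\item A polynomial ring $S=k[x_0,\ldots,x_4]$, graded by
$\deg x_i=a_i$, where $0<a_i<p$ and $\sum a_i=2p+1$.
\item A derivation $\delta$ of $S$ of degree 1 with $\delta^p=0$.
\item A polynomial $F$ of degree $p+1$ with $\delta F=0$. We assume that
$R=S/(F)$ is a normal domain, and that $\delta$ has no zeros on
$U=\Spec R-\{0\}$.
\end{itemize}
Let $A=R^\delta$. This ring contains all $p$th powers, so it is
finitely generated and $R$ is finite over it. Set
$$V=\Spec A-\{0\},\qquad Y=\Proj R,\qquad X=\Proj A.$$
The maps $U\to V$ and $Y\to X$ are finite homeomorphisms. By Lemma
\ref{slice}, $U\to V$ is flat of degree $p$.

For $y\in U$ with image $P\in X$, let $r(P)$ be the gcd of the weights
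$a_i$ with $x_i(y)\neq 0$. Let $m(P)$ be the gcd of the degrees of the
homogeneous elements of $A$ that are nonzero at $y$. Call $P$
{\it special} if $m(P)>1$. Finally, let
$\epsilon=\sum a_ix_i\,\partial/\partial x_i$ be the Euler vector
field. It has no zeros on $U$, because the $a_i$ are prime to $p$.

\begin{lemma}
\label{index}
For each $P\in X$, one of the following holds.
\begin{enumerate}
\item The vector fields $\delta$ and $\epsilon$ are linearly independent
at the points of $U$ over $P$, and $m(P)=r(P)$.
\item There is exactly one point of $U$ over $P$ at which
$\delta=\epsilon$. In this case $r(P)=1$ and $m(P)=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r(P)$ and $m=m(P)$, and let $y$ lie over $P$. Clearly $r$
divides $m$. Also $m$ divides $pr$, since $x_i^p\in A$. A homogeneous
$f$ satisfies $\epsilon f=(\deg f)f$, so $p$ divides $m$ if and only if
the tangent vector $\epsilon_y$ kills $A$. By Lemma \ref{slice}, that
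happens if and only if $\epsilon_y$ is a multiple of $\delta_y$.

Suppose that $\delta_y=\lambda\epsilon_y$ with $\lambda\neq 0$. Moving
$y$ by $s\in\G_m$ multiplies $\lambda$ by $s$, so exactly one point of
the orbit has $\lambda=1$. If $x_i(y)\neq 0$, then
$(\delta x_i)(y)\neq 0$ as well. These two functions have degrees $a_i$
and $a_i+1$, and so $r=1$.
\end{proof}

We attach to $P$ a list $c_0,\ldots,c_4$. In case (1), let $c_i=a_i$ in
$\Z/m(P)$. In case (2), take $y$ to be the point where
$\delta=\epsilon$, and let the $c_i$ be the eigenvalues of
$\epsilon-\delta$ on the cotangent space of $\A^5$ at $y$. The next
theorem is a graded version of the usual local description of quotients
by vector fields \cite{RS}.

\begin{theorem}
\label{types}
Let $P$ and $y$ be as above, let $m=m(P)$, and let $\bar y$ be the image
of $y$ in $V$.
\begin{enumerate}
\item If $V$ is smooth at $\bar y$, then $X$ has type
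$\frac1m(b_1,b_2,b_3)$ at $P$ for some $b_i$. If in addition $X$ has
only finitely many special points, then each $b_i$ is prime to $m$.
\item If $U$ is smooth at $y$, then $V$ is smooth at $\bar y$, the $c_i$
lie in $\Z/m$, and
$$\{b_1,b_2,b_3,\,0,\,-1,\,p+1\}=\{c_0,\ldots,c_4,\,-p\}$$
as multisets in $\Z/m$. Suppose also that $f\in A$ is homogeneous of
degree not divisible by $m$, and that $df\neq 0$ in the cotangent space
of $U$ at $y$. Then $\deg f$ is one of the $b_i$, modulo $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $c$ and $z$ as in Lemma \ref{slice}, and put $B=A_c$ and $C=R_c$.

(1) Let $J\subset B$ be the ideal of the $\G_m$-orbit of $\bar y$. Then
$B/J=k[g,g^{-1}]$ for a homogeneous $g\in B$ of degree $m$ with
$g(\bar y)=1$. After localizing further, we can assume that $g$ is a
unit. Grade $B$ by degree modulo $m$. The degree-zero part $B_0$ of the
original grading, which is the coordinate ring of an open neighborhood
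of $P$, is isomorphic to the part of weight zero in $B/(g-1)$.

The only point of $\Spec B/(g-1)$ over $P$ is $\bar y$. Its maximal
ideal $J+(g-1)$ is homogeneous for the $\Z/m$-grading. The function
$g-1$ has weight zero and is a local parameter on the orbit. So we can
extend it to a regular system of parameters $g-1,z_1,z_2,z_3$ for $V$ at
$\bar y$, with $z_i$ homogeneous of some weight $b_i\in \Z/m$. Then $X$
has type $\frac1m(b_1,b_2,b_3)$, and the weights on the cotangent space
$T^*_{\bar y}V$ are $0,b_1,b_2,b_3$.

Let $\ell$ be a prime dividing $m$. The elements of $B$ of weight not
divisible by $\ell$ generate an ideal whose zeros all lie over special
points. In the completion at $\bar y$, this ideal is generated by those
$z_i$ with $\ell\nmid b_i$. If $\ell$ divides some $b_i$, its zero set
has dimension at least 2, and so $X$ has infinitely many special points.

(2) The map $U\to V$ is faithfully flat, so $V$ is smooth at $\bar y$.
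The remaining claims are empty if $m=1$, so assume that $m>1$.

Let $w=z-z(y)$. We first extend the $\Z/m$-grading from $B$ to $C$, in
such a way that the maximal ideal of $y$ is homogeneous and $w$ has
weight $-1$. In case (1) of Lemma \ref{index}, use the degree modulo
$m$. Here $z(y)=0$, since $z$ has degree $-1$. In case (2), let
$\theta=\epsilon-\delta$. This derivation agrees with $\epsilon$ on $B$,
and $\theta(z+1)=-(z+1)$. Since $\theta$ vanishes at $y$, we have
$z(y)=-1$, so $w=z+1$. It follows that $C=B[w]$ is the sum of the
eigenspaces of $\theta$, with eigenvalues in $\F_p$. This is the
required grading.

The space $T^*_yU$ is the quotient of $T^*_y\A^5$ by the line spanned by
$dF$, and $F$ has weight $p+1$ in both cases. So the weights on $T^*_yU$
are $c_0,\ldots,c_4$ with one copy of $p+1$ removed.

Next, $\zeta=w^p$ lies in $B$ and has weight $-p$, and
$C=B[w]/(w^p-\zeta)$. Therefore
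$$T^*_yU=\big(T^*_{\bar y}V/k\,d\zeta\big)\oplus k\,dw.$$
Both cotangent spaces have dimension 4, so $d\zeta\neq 0$. Thus the
weights on $T^*_{\bar y}V$ are obtained from those on $T^*_yU$ by
replacing one copy of $-1$ with $-p$. That proves the formula.

Finally, a function $f$ as in the statement vanishes at $y$. It gives a
nonzero element of $T^*_{\bar y}V$ of weight $\deg f\neq 0$ in $\Z/m$,
and so that weight is one of the $b_i$.
\end{proof}

\section{The canonical class and cohomology}

\begin{proposition}
\label{fano}
Suppose that $V$ is smooth and that $X$ has only finitely many special
points. Then $X$ is a Cohen--Macaulay $\Q$-factorial Fano 3-fold of
Picard number 1, and
$$(-K_X)^3=\frac{p+1}{p\,a_0a_1a_2a_3a_4}.$$
\end{proposition}

\begin{proof}
By Theorem \ref{types}, $X$ is normal, Cohen--Macaulay, and
$\Q$-factorial.

By adjunction, the dualizing sheaf $\omega_U$ is free on a generator of
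degree $\sum a_i-(p+1)=p$. Duality for the finite flat map
$q\colon U\to V$ gives
$$q_*\omega_U=\mathcal{H}om(q_*O_U,O_V)\otimes\omega_V.$$
In the notation of Lemma \ref{slice}, the operator $\delta^{p-1}$ takes
a function to minus its coefficient of $z^{p-1}$. So $\delta^{p-1}$
freely generates $\mathcal{H}om(q_*O_U,O_V)$ as a $q_*O_U$-module. It
has degree $p-1$, and hence $q^*\omega_V$ is free on a generator of
degree 1. Locally this generator is $u\otimes e$, where $u$ is a unit on
$U$ and $e$ generates $\omega_V$. The sections $u^pe^{\otimes p}$ are
defined on $V$, and they glue to a generator of $\omega_V^{\otimes p}$
of degree $p$.

Away from the special points, $V\to X$ is a $\G_m$-torsor, because there
is locally a unit of degree 1. There $\omega_V$ is the pullback of
$\omega_X$, as a graded sheaf. So $O(pK_X)\cong O_X(-p)$ outside a
finite set, and $-K_X$ is ample. The map $Y\to X$ has degree $p$, and
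$O_Y(1)^3=(p+1)/\prod a_i$. That gives the formula for $(-K_X)^3$.

Finally, let $Y'\subset\P^4$ be the hypersurface
$F(\xi_0^{a_0},\ldots,\xi_4^{a_4})=0$. By Grothendieck's Lefschetz
theorem, every hypersurface in $\P^4$ has Picard group $\Z$
\cite[XII, Corollaire 3.7]{SGA2}. Since there is a finite surjection
$Y'\to X$, the Picard number of $X$ is 1.
\end{proof}

For $p=2$, the first terms of the following complex appear in
\cite[section 4]{WW}.

\begin{proposition}
\label{complex}
The groups $H^i(X,O)$ are the cohomology groups of the complex
$$R_0\xrightarrow{\ \delta\ }R_1\xrightarrow{\delta^{p-1}}R_p
\xrightarrow{\ \delta\ }R_{p+1}\xrightarrow{\delta^{p-1}}R_{2p}
\longrightarrow\cdots.$$
In particular,
$$H^1(X,O)=\ker(\delta^{p-1}\colon S_1\to S_p),\qquad
H^2(X,O)=\frac{\{f\in S_p:\delta f\in kF\}}{\delta^{p-1}(S_1)}.$$
\end{proposition}

\begin{proof}
On each ring $R_c$ of Lemma \ref{slice}, we have
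$\ker\delta=\im\delta^{p-1}=A_c$ and $\ker\delta^{p-1}=\im\delta$.
Identifying the spaces $X$ and $Y$, we get an exact sequence of sheaves
$$0\to O_X\to O_Y\to O_Y(1)\to O_Y(p)\to O_Y(p+1)\to O_Y(2p)\to\cdots.$$
The ring $R$ is Cohen--Macaulay of dimension 4, with canonical module
$R(-p)$. So for $j\geq 0$, the sheaf $O_Y(j)$ has global sections $R_j$
and no higher cohomology. That proves the first statement. The second
follows because $\delta(R_0)=0$, $R_j=S_j$ for $j\leq p$, and
$R_{p+1}=S_{p+1}/kF$.
\end{proof}

\section{A criterion for irregularity}

\begin{theorem}
\label{criterion}
Let $S'=k[x_1,\ldots,x_4]$ be graded by weights $0<a_i<p$ with sum $2p$.
Let $\delta$ be a derivation of $S'$ of degree 1, and let $H\in S'$ be
homogeneous of degree $p+1$. Assume that:
\begin{enumerate}
\item $\delta^p=0$, $\delta H=0$, and
$\sum_i\partial(\delta x_i)/\partial x_i=0$;
\item each of $\delta$ and $dH$ vanishes only at the origin of $\A^4$;
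\item the equations $\delta x_i=a_ix_i$, for $1\leq i\leq 4$, have a
finite number $N$ of nonzero solutions;
\item the set $\{H=0\}-\{0\}$ contains only finitely many $\G_m$-orbits
with nontrivial stabilizer.
\end{enumerate}
Adjoin a variable $t$ of degree 1 with $\delta t=0$, and let
$$X=\Proj\big(S'[t]/(t^{p+1}+H)\big)^\delta.$$
Then $X$ has all the properties stated in Theorem \ref{main}. Its
singularities consist of $N$ points of index $p$, together with one
point of index $r$ for each orbit in (4) with stabilizer $\mu_r$.
\end{theorem}

\begin{proof}
Put $x_0=t$ and $F=t^{p+1}+H$. Since $dF=t^p\,dt+dH$ vanishes only at
the origin, $U$ is smooth and $R$ is a normal domain. The zero set of
$\delta$ on $\A^5$ is the $t$-axis, which does not meet $U$. So we are
in the situation of section \ref{sing}, and $V$ is smooth.

We list the special points using Lemma \ref{index}. A point with
$r(P)>1$ has $t=0$, and so it comes from one of the orbits in (4). A
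point where $\delta=\epsilon$ also has $t=0$, because $\delta t=0$ and
$\epsilon t=t$. So it is one of the solutions in (3). Conversely, each
of those solutions lies on $U$, since $H=\epsilon H=\delta H=0$ there.
Thus the special points are finite in number, and they are the points
listed in the statement. By Proposition \ref{fano}, $X$ is a
$\Q$-factorial Fano 3-fold of Picard number 1. By Theorem \ref{types},
it is smooth away from the special points.

Let $P$ be a special point, of type $\frac1m(b_1,b_2,b_3)$. We claim
that $\sum c_i=2p+1$ in $\Z/m$. In case (1) of Lemma \ref{index}, this
is the sum of the weights. In case (2), $\sum c_i$ is the divergence of
$\epsilon-\delta$ at $y$, which is again the sum of the weights, by
assumption (1). Theorem \ref{types} now gives
$$b_1+b_2+b_3=\Big(\sum c_i-p\Big)-p=1.$$
At $y$, we have $t=0$ and $dF=dH\neq 0$, so $dt$ is nonzero in $T^*_yU$.
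By the last part of Theorem \ref{types}, one of the $b_i$ is equal to 1.
So $X$ has type $\frac1m(1,b,-b)$ at $P$, where $b$ is prime to $m$ by
the first part of that theorem. This singularity is terminal of index
$m$.

Next, apply Proposition \ref{complex}. The element $t$ is a nonzero
class in $H^1(X,O)$. To see that it spans, suppose that
$0\neq\ell\in S'_1$ has $\delta^{p-1}\ell=0$. The polynomials
$\delta x_1,\ldots,\delta x_4$ form a regular sequence by (2), so none
of them lies in the ideal generated by the others. The same holds for
any other choice of homogeneous coordinates on $\A^4$.

Let $j\geq 1$ be maximal such that
$\ell,\delta\ell,\ldots,\delta^{j-1}\ell$ are part of a system of
homogeneous coordinates. These have degrees $1,\ldots,j$, so $j<p$. Let
$Z\subset\A^4$ be the scheme defined by the equations in (3). The
leading forms of those equations are the regular sequence $\delta x_i$.
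So the associated graded ring of $O(Z)$, filtered by degree, is
$S'/(\delta x_1,\ldots,\delta x_4)$. In particular, $\ell$ is not zero
in $O(Z)$. On the other hand, every homogeneous $f$ satisfies
$\delta f=(\deg f)f$ in $O(Z)$. Therefore
$0=\delta^{p-1}\ell=(p-1)!\,\ell$ in $O(Z)$, a contradiction. So
$H^1(X,O)=k\cdot t$.

The element $t^p$ is killed by $\delta$, and it is not in
$\delta^{p-1}(S_1)\subset S'_p$. So $H^2(X,O)\neq 0$.

Finally, with $z$ as in Lemma \ref{slice}, $(tz)^p$ is a regular
function on the open set $\{c\neq 0\}$ of $X$. Two choices of $z$ differ
by an element of degree $-1$ killed by $\delta$. So the corresponding
functions $(tz)^p$ differ by the $p$th power of a regular function on
$X$, and the forms $d((tz)^p)$ glue to a global K\"ahler differential
$\eta$. Since $\delta(tz)=t\neq 0$, the function $(tz)^p$ is not a $p$th
power in $k(X)$. Hence $\eta$ is nonzero at the generic point, and it
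pulls back to a nonzero regular 1-form on a resolution of $X$. A smooth
projective separably rationally connected variety has no such form
\cite[Corollary IV.3.8]{Kollar}.
\end{proof}

To prove Theorem \ref{main}, it remains to exhibit $\delta$ and $H$ in
each characteristic. Since $\delta^p$ is a derivation, the condition
$\delta^p=0$ can be checked on the variables.

\section{Characteristic 2}

Take variables $x_1,y_1,x_2,y_2$ of degree 1, and let
$$\delta x_i=x_i^2,\qquad \delta y_i=y_i^2,\qquad
H=\sum_{i=1}^2(x_i^2y_i+x_iy_i^2).$$
Derivations kill squares, so $\delta^2=0$ and $\delta$ has divergence
zero. Also, $\delta H=\sum 2x_i^2y_i^2=0$. The partial derivatives of
$H$ are the squares of the four variables, so $\delta$ and $dH$ vanish
only at the origin.

The equations $x_i^2=x_i$ and $y_i^2=y_i$ have 15 nonzero solutions, and
all stabilizers are trivial. So Theorem \ref{criterion} applies. The
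3-fold $X$ has 15 singular points of index 2, and $(-K_X)^3=3/2$.

\section{Characteristic 3}

Take variables $x_1,x_2$ of degree 1 and $y_1,y_2$ of degree 2, and let
$$\delta x_i=y_i,\qquad \delta y_i=-x_i^3,\qquad
H=\sum_{i=1}^2(y_i^2-x_i^4).$$
Then $\delta^3x_i=\delta(-x_i^3)=0$, and so
$\delta^3y_i=\delta^4x_i=0$. We have $\delta H=-6\sum x_i^3y_i=0$. It is
clear that $\delta$ has divergence zero, and that $\delta$ and $dH$
vanish only at the origin.

The equations $y_i=x_i$ and $-x_i^3=2y_i$ reduce to $x_i^3=x_i$, so they
have 8 nonzero solutions. The orbits in $\{H=0\}$ with nontrivial
stabilizer are given by $x_1=x_2=0$ and $y_1^2+y_2^2=0$. There are two
of them, with stabilizer $\mu_2$. So Theorem \ref{criterion} applies,
and $(-K_X)^3=4/(3\cdot 4)=1/3$.

\section{Characteristic 5}

Take variables $x_1,x_2$ of degree 2 and $y_1,y_2$ of degree 3, and let
$$\delta x_i=y_i,\qquad \delta y_i=x_i^2,\qquad
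H=\sum_{i=1}^2(y_i^2+x_i^3).$$
We have $\delta(y_i^2+x_i^3)=5x_i^2y_i=0$, so $\delta H=0$. Next,
$\delta^3x_i=2x_iy_i$ and $\delta^4x_i=2(y_i^2+x_i^3)$. So
$\delta^5x_i=0$, and hence $\delta^5y_i=0$. Again $\delta$ has
divergence zero, and $\delta$ and $dH$ vanish only at the origin.

The equations $y_i=2x_i$ and $x_i^2=3y_i$ reduce to $x_i^2=x_i$, so they
have 3 nonzero solutions. In $\{H=0\}$, there are three orbits with
stabilizer $\mu_2$, given by $y_1=y_2=0$ and $x_1^3+x_2^3=0$. There are
two with stabilizer $\mu_3$, given by $x_1=x_2=0$ and $y_1^2+y_2^2=0$.
So Theorem \ref{criterion} applies, and $(-K_X)^3=6/(5\cdot 36)=1/30$.

\section{Characteristic 7}

Take variables $u,v,w,z$ of degrees $2,3,4,5$, and let
$$\delta u=v,\qquad \delta v=w,\qquad \delta w=z,\qquad
\delta z=3uw+5v^2-3u^3.$$
This is the reduction modulo 7 of the differential equation
$$u''''=10uu''+5(u')^2-10u^3$$
from the stationary Korteweg--de Vries hierarchy \cite{Lax,Novikov}. Its
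classical first integral of degree 8 reduces to
$$H=2vz-w^2+4uv^2+5u^4.$$
Indeed,
\begin{align*}
\delta H&=2wz+2v(3uw+5v^2-3u^3)-2wz+4v^3+8uvw+20u^3v\\
&=14(uvw+v^3+u^3v)=0.
\end{align*}
Differentiating $\delta^4u=\delta z$ twice, we find that
\begin{align*}
\delta^5u&=-vw+3uz-2u^2v,\\
\delta^6u&=-w^2+2vz+3u(3uw+5v^2-3u^3)-4uv^2-2u^2w=H.
\end{align*}
So $\delta^7u=0$. The other variables are derivatives of $u$, and hence
$\delta^7=0$.

The divergence of $\delta$ is zero, and $\delta$ vanishes only at the
origin. The partial derivatives of $H$ with respect to $z,w,v,u$ are
$2v$, $-2w$, $2z+uv$, and $4v^2-u^3$. Their only common zero is the
origin.

The equations in condition (3) of Theorem \ref{criterion} give $v=2u$,
$w=3v=-u$, $z=4w=3u$, and finally $3u^2-3u^3=5z=u$. The last equation is
equivalent to $u(u-2)(u+1)=0$. So there are 2 nonzero solutions.

A point with nontrivial stabilizer lies on the $v$-axis, the $z$-axis,
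or the $(u,w)$-plane. The two axes lie in $\{H=0\}$, and they have
stabilizers $\mu_3$ and $\mu_5$. In the plane, the equation $H=0$ is
$w^2=5u^4$, which gives two orbits with stabilizer $\mu_2$. So Theorem
\ref{criterion} applies, and $(-K_X)^3=8/(7\cdot 120)=1/105$. That
completes the proof of Theorem \ref{main}.

\section{The example with Euler characteristic 2}

\begin{proof}[Proof of Theorem \ref{chi}]
Let $p=2$. Let $S=k[x_0,\ldots,x_4]$ with all variables of degree 1, and
let $\delta=\sum_{i=0}^4x_i^2\,\partial/\partial x_i$. For a vector $x$,
write $x^{(n)}$ for the vector of $n$th powers of its coordinates.

Choose $\alpha\in\F_8-\F_2$, and let $v=(1,\alpha,\alpha^2,0,0)$. Since
$1,\alpha,\alpha^2$ are independent over $\F_2$, the Moore determinant
shows that $v,v^{(2)},v^{(4)}$ are independent over $k$. So there is an
alternating form $\beta=(\beta_{ij})$ on $k^5$ whose radical is spanned
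by $v^{(2)}$, with $\beta(v^{(4)},v)=1$. Define
$$F=\beta(x^{(2)},x)=\sum_{i<j}\beta_{ij}\,x_ix_j(x_i+x_j).$$
Then $\delta F=\beta(x^{(2)},x^{(2)})=0$. The form
$dF=\beta(x^{(2)},dx)$ vanishes exactly on the line $kv$, and so
$R=S/(F)$ is a normal domain. Also, $\delta$ vanishes only at the
origin. Thus section \ref{sing} applies. Let $X=\Proj R^\delta$.

Although $U$ is singular along the orbit of $v$, we claim that $V$ is
smooth. By Lemma \ref{slice} applied to $S$, the variety
$W=\Spec S^\delta-\{0\}$ is smooth, and $V$ is the divisor $\{F=0\}$ in
$W$. Let $\mathfrak n\subset S^\delta$ be the maximal ideal of the image
of $v$. By Theorem \ref{types} and the $\G_m$-action, it suffices to
show that $F\notin\mathfrak n^2$.

Consider the homomorphism $S\to k[[s]]$ given by
$x_i\mapsto v_i/(1+sv_i)$. It carries $\delta$ to $d/ds$, so it maps
$S^\delta$ into $k[[s^2]]$. Hence it maps $\mathfrak n^2$ into $(s^4)$.
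Under this homomorphism, $x^{(2)}\equiv v^{(2)}+s^2v^{(4)}$ modulo
$s^4$. Since $v^{(2)}$ is in the radical of $\beta$, the image of $F$ is
congruent to $s^2\beta(v^{(4)},v)=s^2$ modulo $s^3$. That proves the
claim.

By Lemma \ref{index}, the special points of $X$ correspond to the
nonzero solutions of $x_i^2=x_i$ on $U$. All 31 nonzero vectors of
$\F_2^5$ lie on $U$. None of them lies on $kv$, because $v$ and
$v^{(2)}$ are independent. So $U$ is smooth at these points. The linear
part of $\epsilon-\delta$ at each of them is the identity, and Theorem
\ref{types} shows that $X$ has type $\frac12(1,1,1)$ there. Elsewhere
$X$ is smooth. By Proposition \ref{fano}, $X$ is a $\Q$-factorial
terminal Fano 3-fold of Picard number 1.

Finally, apply Proposition \ref{complex}. The map
$\delta\colon S_1\to S_2$ is injective, with image the space of squares.
So $H^1(X,O)=0$. The cubics $\delta(x_ix_j)=x_ix_j(x_i+x_j)$ for $i<j$
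are linearly independent. So $H^2(X,O)$ has dimension 1, spanned by the
class of $\sum_{i<j}\beta_{ij}x_ix_j$. By Serre duality, $H^3(X,O)$ is
dual to $H^0(X,K_X)=0$. Therefore $\chi(X,O)=2$.
\end{proof}

\begin{remark}
None of these 3-folds is Gorenstein, since each has a point of index
$p$. So they do not decide whether $H^i(X,O)$ vanishes for $i>0$ on
every Fano 3-fold with Gorenstein canonical singularities.
\end{remark}

\end{document}
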